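# Current Sharing and Voltage Balancing in DC Microgrids with Arbitrary Loads: Feasibility Is Sufficient

Claude

*Autonomous unpublished manuscript*

*Abstract*—This paper considers DC microgrids with Buck converters, resistive-inductive lines and arbitrary locally Lipschitz loads, including constant power loads of any size. No electrical parameter, and no bound on any parameter, is known. A single distributed controller is shown to achieve proportional current sharing and voltage balancing, from every initial condition, if and only if a steady state with these properties exists within the voltage limits. No controller can do so under a weaker condition. Voltage collapse never occurs, and voltage balancing is exact after a finite time. For twice continuously differentiable loads, convergence is exponential outside a null set of load values. This includes saddle operating points, at which the standard consensus law is unstable for every gain. The convergence result extends to power sharing.

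*Index Terms*—DC microgrids, Constant power loads, Sliding mode control, Current sharing, Voltage balancing.

## I. INTRODUCTION

A Direct Current (DC) microgrid connects Distributed Generation units (DGUs) and loads through low-voltage lines. Its controllers should divide the demand among the DGUs in proportion to their capacities (current sharing) and hold a weighted average of the voltages at a prescribed value (voltage balancing).

Many DC loads are tightly regulated converters, which draw more current when their voltage falls. Such constant power loads can create several steady states, destabilize them, and drive a voltage to zero in finite time. It is therefore natural to ask for which loads the two goals can be achieved when the network is unknown.

### A. Literature review

Cucuzzella, Trip, De Persis, Cheng, Ferrara and van der Schaft [1] combine a consensus integrator with sliding mode control. They prove exponential current sharing and finite-time voltage balancing [1, Theorems 1 and 2]. Their loads are constant currents, and they assume known bounds on a state-dependent drift term. They leave power sharing as an open problem. Linear loads are also treated in [2], [3] and in the recent work [4], which obtains voltage containment and approximate sharing under a time-scale separation.

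For nonlinear loads, the closest result is that of Nahata, Turan and Ferrari-Trecate [5]. It covers ZIP (constant impedance, current and power) and exponential loads. It assumes that the voltages stay positive, and its stability conditions restrict the power drawn by the nonlinear loads. The power consensus algorithm of [6] is analyzed for resistive networks. The designs in [7], [8] handle ZIP loads when suitable dissipativity inequalities are feasible. In [9], unknown ZIP loads of any size are allowed, but each voltage is regulated to a given value and currents are not shared. To our knowledge, no earlier result gives both goals globally from the mere existence of a steady state.

### B. Main contributions

Theorems 1 and 2 below strengthen the two theorems of [1] as follows.

1. The loads are arbitrary locally Lipschitz functions of the voltage. The only condition on them is that the desired steady state exists, which is necessary.
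2. No bounds on parameters, loads or trajectories are assumed. Boundedness and absence of collapse are proved for every initial condition.
3. After a finite time, the voltages are exactly balanced and lie within prescribed limits.
4. Convergence is exponential whenever the limit is regular, which for $C^2$ loads holds for almost every load value.

Corollary 2 treats power sharing. Theorem 3 removes the exceptional load values in the ZIP case, at the price of a non-local computation.

The controller has three parts: a twisting law with a barrier, a consensus iteration whose gain alternates in sign, and a supervisor that searches for a new starting point when the iteration fails. Unlike [1], it needs numbered DGUs and a common clock. The search can take a time exponential in the number of DGUs. It is not used in the regime of Corollary 1, and Section VII shows that the underlying feasibility problem is NP-hard.

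Several ingredients have precedents. The twisting law is due to Levant [10], and Lyapunov functions like the one used here appear in [11]. Stepwise and barrier-based gain adaptation appear in [12], [13]. Negative step sizes are used for min-max problems in [14], and a symmetric Jacobian is exploited to descend a squared residual in [15]. Abandoning a controller when it violates a decay test is the idea of [16], [17].

### C. Outline

Section II gives the model and Section III the objectives. Sections IV and V describe the reference generator and the sliding mode law. Section VI proves the main results, Section VII gives two examples, and Section VIII concludes.

## II. DC MICROGRID MODEL

The network is a connected simple graph with $n\ge2$ DGUs, $m$ lines and incidence matrix $\mathcal B$. In per unit, its dynamics are

$$
\begin{aligned}
L_t\dot I_t&=-R_tI_t-V+u\\
C_t\dot V&=I_t+\mathcal BI-f(V)\\
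L\dot I&=-\mathcal B^TV-RI.
\end{aligned}\tag{1}
$$

Here $I_t,V,u\in\mathbb R^n$ are the generated currents, the node voltages and the converter inputs, and $I\in\mathbb R^m$ are the line currents. The matrices $L_t,R_t,C_t,L,R$ are constant, diagonal and positive definite. The load at node $i$ draws the current $f_i(V_i)$. The model of [1] is the case of constant $f$.

*Assumption 1:* (**Loads**) Each $f_i$ is locally Lipschitz on an open interval $J_i$.

For example, a ZIP load is $f_i(V_i)=Y_{Li}V_i+I_{Li}+P_i/V_i$ on $J_i=(0,\infty)$. Its coefficients may have any size and sign.

*Assumption 2:* (**Available information**) DGU $i$ measures $V_i$ and $I_{ti}$. It knows $J_i$, a weight $w_i>0$, a desired voltage $V_i^\star$, and limits $a_i<V_i^\star<b_i$ with $[a_i,b_i]\subset J_i$. The DGUs are numbered, know $n$, and share a clock of arbitrary period $\tau>0$. They communicate at multiples of $\tau$ over a connected undirected graph with weighted Laplacian $\mathcal L_c$.

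The loads, the electrical parameters and $\mathcal B$ are unknown. As in [1], measurements are exact and communication delays are neglected. The input is not subject to a prescribed bound.

## III. CURRENT SHARING AND VOLTAGE BALANCING

Let $W=\operatorname{diag}(w_1,\dots,w_n)$. The admissible balanced voltages form the compact convex set

$$
\mathcal P=\{v:\ a_i\le v_i\le b_i\ \text{for all } i,\quad \mathbb 1^TW^{-1}v=\mathbb 1^TW^{-1}V^\star\}.
$$

*Objective 1:* (**Proportional current sharing**) $I_t(t)\to\bar I_t$, with $W\bar I_t\in\operatorname{im}(\mathbb 1)$.

*Objective 2:* (**Voltage balancing**) $V(t)\to\bar V\in\mathcal P$.

### A. Steady state voltages

Let $Y=\mathcal BR^{-1}\mathcal B^T$ and $F(v)=Yv+f(v)$. Thus $F(v)$ is the generated current that sustains a constant voltage $v$.

*Definition 1:* (**Operating point**) An operating point is a vector $\bar V\in\mathcal P$ with $WF(\bar V)\in\operatorname{im}(\mathbb 1)$.

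*Lemma 1:* (**Necessity**) If some solution of (1), under any input, achieves both objectives, then $\bar V$ is an operating point.

*Proof:* The third line of (1) gives $I\to-R^{-1}\mathcal B^T\bar V$. The second then gives $C_t\dot V\to\bar I_t-F(\bar V)$. This limit is zero because $V$ is bounded. ∎

Put $S=(W\mathcal L_cW)^{1/2}$ and $\mathcal T=\{x:\mathbb 1^TW^{-1}x=0\}$. The symmetric matrix $S$ has kernel $\operatorname{im}(W^{-1}\mathbb 1)$ and range $\mathcal T$, and it is invertible on $\mathcal T$. In particular, $\|Sx\|$ and $\|\mathcal L_cWx\|_\infty$ are equivalent seminorms. The operating points are the zeros in $\mathcal P$ of

$$G(v)=SF(v).$$

For differentiable loads, let $f'(v)=\operatorname{diag}(f_i'(v_i))$ and define the symmetric operator

$$A(v)=S\,(Y+f'(v))\,S\,\big|_{\mathcal T}.$$

Its inertia is that of the quadratic form $Y+f'(v)$ on $\mathcal T$, so it does not depend on the communication graph.

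*Definition 2:* (**Regularity**) Let $f$ be $C^2$. A point $v\in\mathcal P$ is regular if $a_i<v_i<b_i$ for all $i$ and $A(v)$ is nonsingular.

*Lemma 2:* (**Regularity is generic**) Let $f$ be $C^2$. For almost every $I_L\in\mathbb R^n$, all operating points for the loads $f+I_L$ are regular.

*Proof:* These points solve $G(v)=-SI_L$. The map $G$ sends a neighbourhood of $\mathcal P$ in $V^\star+\mathcal T$ into $\mathcal T$, and both spaces have dimension $n-1$. Its critical points are the points where $A$ is singular, and their image is null by Sard's theorem. The points of $\mathcal P$ on a voltage limit form a null set, so their image is null too. Finally, $S$ maps $\mathbb R^n$ linearly onto $\mathcal T$. ∎

## IV. A MANIFOLD-BASED CONSENSUS ALGORITHM

The desired manifold is $\{V=r\}$, where $r(t)$ is a reference with $r(0)=V(0)$. With $\theta=W^{-1}(r-V^\star)$, this is the manifold of [1]. The difference lies in how $\theta$ is generated.

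### A. Alternating consensus

A *probe* of $v\in\mathcal P$ with dwell $N\in\mathbb N$ starts at a multiple $t_0$ of $\tau$. For one period, the reference moves from its present value $v^-$ according to

$$r(t_0+s\tau)=v^-+(3s^2-2s^3)(v-v^-),\qquad 0\le s\le1.$$

It then stays at $v$ for $N$ periods. At the end, the DGUs measure the sharing error

$$e=\mathcal L_cWI_t.\tag{2}$$

A *run* from $v_0\in\mathcal P$ has parameters $(h,N,M,\beta)$, with $h,M>0$ and $0<\beta<1$. For $k=0,1,\dots$, it probes $v_k$ with dwell $N$, obtains $e_k$, and sets

$$v_{k+1}=v_k-(-1)^k\,h\,We_k.\tag{3}$$

The run *aborts*, without applying $v_{k+1}$, if $\|e_k\|_\infty>M\beta^k$ or if $v_{k+1}$ violates a voltage limit. Since $\mathbb 1^Te_k=0$, all applied points lie in $\mathcal P$.

The sign alternates so that two steps act on $G$ approximately as $(\mathbb I+hA)(\mathbb I-hA)=\mathbb I-h^2A^2$. For nonsingular $A$ and small $h$, this is a contraction whatever the signs of the eigenvalues.

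### B. Supervisor

For $z\in\mathbb R^n$, put $x=W\mathcal L_cz$ and

$$
\phi(z)=V^\star+\frac{x}{g},\qquad
g=\max_i\max\Big\{1,\ \frac{x_i}{b_i-V_i^\star},\ \frac{x_i}{a_i-V_i^\star}\Big\}.
$$

The map $\phi$ takes $\mathbb R^n$ onto $\mathcal P$, because $W\mathcal L_c$ has range $\mathcal T$. It is globally Lipschitz, because $g\ge1$ is Lipschitz and $x/g$ is bounded.

A *cube of level $j$* is a closed cube of side $2^{-j}$ with vertices in $2^{-j}\mathbb Z^n$. Its *children* are the $2^n$ cubes of level $j+1$ that it contains. The reference is generated as follows.

1. Start a run from $V^\star$, with freely chosen parameters.
2. If this run aborts, form an infinite list. For $j=2,3,\dots$ in turn, it contains the cubes of level $j$ inside $[-j,j]^n$, in lexicographic order.
3. Remove the first cube from the list. Let $j$ be its level and $z$ its centre. *Test* it by probing $\phi(z)$ with dwell $j$. If $\|e\|_\infty>j^{-4}$, repeat Step 3.
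4. Otherwise *accept* the cube. Put its children at the front of the list, in lexicographic order, and start a run from $\phi(z)$ with
$$(h,N,M,\beta)=(j^{-1},\ j,\ j^{-3},\ 1-j^{-3}).\tag{4}$$
If this run aborts, return to Step 3.

One rule overrides these steps. Whenever a DGU doubles the gain defined in Section V, the procedure *restarts* at Step 1.

*Remark 1:* (**Distributed implementation**) Component $i$ of (2), of (3) and of $x$ involves only DGU $i$ and its neighbours. The number $g$, the norm $\|e\|_\infty$, and the abort and restart flags are maxima of local quantities. They are obtained in $n-1$ rounds of exchanging maxima with neighbours. Each DGU can then track the position in the list by itself. No model is identified.

## V. SLIDING MODE CONTROLLER

The reference $r_i$ stays in the smallest interval containing $[a_i,b_i]$ and $V_i(0)$. DGU $i$ chooses any $\epsilon_i\in(0,1]$ such that the closed $\epsilon_i$-neighbourhood of this interval lies in $J_i$. With the sliding function $\sigma=V-r$, it applies

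$$
u_i=-\frac{2\alpha_i\epsilon_i}{\epsilon_i-|\sigma_i|}\operatorname{sgn}\sigma_i-(\alpha_i+I_{ti}^2)\operatorname{sgn}\dot\sigma_i.\tag{5}
$$

The initial gain $\alpha_i>0$ is arbitrary. At each time $k\tau$, $k\ge1$, the gain is doubled unless $\sigma_i$ vanished throughout the preceding period.

Law (5) uses only the direction in which the measured signal $\sigma_i$ is moving. The ideal peak detector of the second order controller in [1] provides the same kind of information.

We set $\operatorname{sgn}0=[-1,1]$ and consider all solutions of the resulting differential inclusion on the domain $|\sigma_i|<\epsilon_i$. These include the Filippov solutions. By (1), $\dot\sigma$ is a continuous function of state and time, so the right-hand side is upper semicontinuous with compact convex values. Hence solutions exist, and they can be continued as long as they remain in a compact subset of the domain [18, §7].

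## VI. STABILITY ANALYSIS

Assumptions 1 and 2 hold throughout, and the initial state is arbitrary subject to $V_i(0)\in J_i$. The letter $c$ denotes positive constants that may change from line to line. They may depend on the microgrid and the initial state, but not on time or on $\alpha_i,h,N,j$.

### A. Equivalent reduced order system

*Lemma 3:* (**Convergence to the sliding manifold**) Let $r$ be generated by any sequence of probes, possibly interrupted at multiples of $\tau$. Then every solution of (1), (5) exists for all $t\ge0$ and satisfies $|\sigma_i|<\epsilon_i$. The gains are doubled only finitely often. If $T_r$ is the time of the last doubling, or $T_r=0$ if there is none, then $V=r$ for all $t\ge T_r$.

*Proof:* *Step 1: bounds.* We have $\sigma(0)=0$. While $|\sigma_i|<\epsilon_i$ for all $i$, the voltage lies in a fixed compact box on which $f$ is Lipschitz. By the third line of (1), $I$ and $\dot I$ are then bounded independently of the gains. So are $\dot r$ and $\ddot r$.

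Fix a node and drop its index. Put $d=f(V)-(\mathcal BI)_i+C_t\dot r$ and $\kappa=L_tC_t$. Almost everywhere,

$$C_t\dot\sigma=I_t-d,\qquad \kappa\ddot\sigma=u+\delta,\qquad \delta=-R_tI_t-V-L_t\dot d.$$

Here $|d|\le c$ and $|\dot V|\le c(1+|I_t|)$, so $|\dot d|\le c(1+|I_t|)$. Therefore

$$|\delta|\le c_0+I_t^2\tag{6}$$

for a constant $c_0$ independent of the gains.

*Step 2: global existence.* Define

$$U=2\epsilon\ln\frac{\epsilon}{\epsilon-|\sigma|},\qquad H=\frac{\kappa\dot\sigma^2}{2\alpha}+U.$$

Note that $2|\sigma|\le U\le2\epsilon|\sigma|/(\epsilon-|\sigma|)$. Since $\dot\sigma=0$ almost everywhere on $\{\sigma=0\}$, (5) and (6) give

$$\dot H\le-(1-c_0/\alpha)\,|\dot\sigma|\quad\text{a.e.}\tag{7}$$

Thus $H$ grows at most exponentially within a period, and doubling $\alpha$ does not increase it. On bounded time intervals, $I_t$ is therefore bounded and $|\sigma|$ stays away from $\epsilon$. This holds at every node, so the solution is global.

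*Step 3: finitely many doublings.* Suppose that $\alpha\to\infty$. Once $\alpha\ge2c_0$, the function $H$ is nonincreasing, so $H\le H_0$ for some $H_0$.

On one period, write $'=\sqrt{\kappa/\alpha}\;d/dt$ and $y=\sigma'$. Then

$$H=\tfrac12y^2+U,\qquad y'=(u+\delta)/\alpha,\qquad H'\le-\tfrac12|y|.$$

Also $I_t^2=(d+C_t\dot\sigma)^2\le c(1+\alpha y^2)$. For all large $\alpha$ it follows that

$$
\sigma y'\le-U+|\sigma|\Big(1+\frac{c_0+2I_t^2}{\alpha}\Big)\le-U+|\sigma|\big(\tfrac32+cy^2\big).
$$

Hence $(\sigma y)'\le c_1y^2-U/4$, with $c_1\ge1$ independent of $\alpha$. Since $H^{1/2}\ge|y|/\sqrt2$, we also have $(H^{3/2})'\le-y^2/2$.

Let $\chi=1/(4c_1)$ and $Z=H^{3/2}+\chi\sigma y$. From $|\sigma y|\le H^{3/2}/\sqrt2$ we obtain $\frac12H^{3/2}\le Z\le2H^{3/2}$. Moreover,

$$Z'\le-\tfrac14y^2-\tfrac14\chi U\le-\tfrac14\chi H\le-cZ^{2/3}.$$

So $H$ reaches zero within a time $c\sqrt{H_0/\alpha}$, measured in $t$. For large $\alpha$ this is less than $\tau$. Afterwards $H$ remains zero and the doublings stop, a contradiction.

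After the last doubling, the doubling rule itself implies that $\sigma$ vanishes on every period. ∎

The last restart occurs at $T_r$, and from now on we consider only $t\ge T_r$. Put $\tilde I=I+R^{-1}\mathcal B^TV$, which is bounded by Step 1. System (1) reduces to

$$
\dot{\tilde I}=-L^{-1}R\tilde I+R^{-1}\mathcal B^T\dot r,\qquad
I_t=F(r)+C_t\dot r-\mathcal B\tilde I.\tag{8}
$$

Let $\nu>0$ be the smallest diagonal entry of $L^{-1}R$.

*Lemma 4:* (**Reduced order system**)

(a) Consider a probe from $v^-$ to $v$. Let $\eta^-$ and $\eta$ be the values of $\|\tilde I\|$ at its start and end, and let $\rho=\exp(-\nu N\tau)$. At its end, $I_t=F(v)-\mathcal B\tilde I$, and

$$\eta\le\rho\,(\eta^-+c\|v-v^-\|)\le c\rho.\tag{9}$$

(b) If the probed points converge to $\bar V$, then $(I_t,V,I)\to(F(\bar V),\bar V,-R^{-1}\mathcal B^T\bar V)$.

(c) If a run never aborts, this convergence holds and is exponential, and $\bar V$ is an operating point.

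*Proof:* By (8), $\|\tilde I\|$ increases by at most $c\|v-v^-\|$ while $r$ moves. It contracts by the factor $\rho$ during the dwell. This proves (a).

In (b), $r\to\bar V$ and $\dot r\to0$, so (8) gives $\tilde I\to0$ and the stated limits.

In (c), $\|v_{k+1}-v_k\|_\infty\le hM\beta^k\max_iw_i$, and all probes have the same duration. Thus $r$ converges exponentially to some $\bar V\in\mathcal P$, and $\dot r$ and $\tilde I$ decay exponentially. Finally, $\mathcal L_cWF(\bar V)=\lim e_k=0$. ∎

### B. Convergence and objectives attainment

For $C^2$ loads, a *regular basin of height $\gamma$* is a connected component of $\{v\in\mathcal P:\|G(v)\|\le\gamma\}$ all of whose points are regular.

*Lemma 5:* (**Convergence of alternating consensus**) Let $\Omega$ be a regular basin of height $\gamma$, and let $\gamma_0<\gamma$. There are $h_0,\mu,c_2>0$ with the following property. Consider a run with

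$$v_0\in\Omega,\qquad\|G(v_0)\|\le\gamma_0,\qquad h\le h_0,\qquad\rho=\exp(-\nu N\tau)\le h^2.$$

Then, at every step $k$ that the run reaches, $v_{k+1}\in\Omega$ and

$$\|e_k\|_\infty\le c_2\,(\|G(v_0)\|+\rho)\,(1-\mu^2h^2/4)^k.\tag{10}$$

*Proof:* Ignore the test $\|e_k\|_\infty\le M\beta^k$, which can only end the run earlier. The set $\Omega$ is compact. So it has positive distance from the voltage limits, and on it all eigenvalues of $A$ have modulus at least some $\mu>0$.

Let $G_k=G(v_k)$. Let $\eta_k$ and $y_k$ be the values of $\|\tilde I\|$ and $SI_t$ at the end of probe $k$. Put $\Lambda_k=\|G_k\|+\eta_k$. By (3) and Lemma 4(a),

$$
\begin{gathered}
y_k=G_k+O(\eta_k),\qquad v_{k+1}=v_k-(-1)^khSy_k,\\
\eta_{k+1}\le h^2\big(\eta_k+O(h\Lambda_k)\big).
\end{gathered}\tag{11}
$$

For small $h$, (9) gives $\Lambda_0\le\|G_0\|+c\rho\le(\gamma_0+\gamma)/2$.

Suppose that $k$ is even, $v_k\in\Omega$ and $\Lambda_k\le\Lambda_0$. The next two steps have length $O(h\Lambda_k)$. For small $h$, the two segments they traverse lie in $\mathcal P$, and along them $\|G\|\le(1+O(h))\Lambda_k\le\gamma$. They therefore lie in $\Omega$. Also $\Lambda_{k+1}\le(1+O(h))\Lambda_k$.

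Write $A=A(v_k)$. Taylor's formula and (11) give

$$y_{k+1}-y_k=-hAG_k+O(\eta_k+h^2\Lambda_k).$$

Since $v_{k+2}-v_k=hS(y_{k+1}-y_k)$, a second Taylor expansion at $v_k$ gives

$$G_{k+2}=(\mathbb I-h^2A^2)G_k+O(h\eta_k+h^3\Lambda_k).$$

By (11), $\eta_{k+2}=O(h\eta_k+h^3\Lambda_k)$ as well. The operator $A$ is symmetric, so $\|\mathbb I-h^2A^2\|\le1-\mu^2h^2$ on $\mathcal T$ for small $h$. Hence, for small $h$,

$$
\Lambda_{k+2}\le(1-\mu^2h^2)\|G_k\|+ch\eta_k+ch^3\Lambda_k\le(1-\mu^2h^2/2)\Lambda_k.
$$

This closes the induction. The bound (10) follows from $\|e_k\|_\infty\le c\Lambda_k$ and $1-\mu^2h^2/2\le(1-\mu^2h^2/4)^2$. ∎

*Lemma 6:* (**Convergence of the supervisor**) Suppose that an operating point exists and that every run aborts. Then the probed points converge to an operating point $\bar V$. Moreover, there are accepted cubes with levels $j_p\to\infty$ and centres $z_p$ such that $\phi(z_p)\to\bar V$ and $\|G(\phi(z_p))\|\le cj_p^{-4}$.

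*Proof:* Infinitely many cubes are tested. By (9), the test of a cube of level $j$ and centre $z$ returns

$$e=\mathcal L_cWF(\phi(z))+O(\exp(-\nu j\tau)).\tag{12}$$

Choose $z^*$ such that $\phi(z^*)$ is an operating point. The map $F\circ\phi$ is Lipschitz. So, if the cube contains $z^*$,

$$\|e\|_\infty\le c\big(2^{-j}+\exp(-\nu j\tau)\big).$$

There is therefore a $j^*$ such that every tested cube of level at least $j^*$ containing $z^*$ is accepted.

The initial list contains such a cube. Whenever such a cube is tested, it is replaced by its children, and one of them contains $z^*$. The entries behind it in the initial list are thus never reached. Consequently, all tested cubes descend from finitely many initial entries.

By König's lemma, there is an infinite chain $Q_1\supset Q_2\supset\cdots$ of accepted cubes, each a child of the previous one. Let $j_p$ and $z_p$ be the level and centre of $Q_p$. Let $\bar z$ be the common point of these cubes, and put $\bar V=\phi(\bar z)$. Acceptance and (12) give $\|G(\phi(z_p))\|\le cj_p^{-4}$. Hence $G(\bar V)=0$.

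Once $Q_p$ is accepted, its descendants occupy the front of the list, and they are never exhausted. So every later test concerns a descendant of $Q_p$. It follows that the centres of all tested cubes tend to $\bar z$, and that their levels tend to infinity.

By (4), a run at level $j$ moves the reference, in the maximum norm, by at most

$$\frac{hM}{1-\beta}\max_iw_i=\frac1j\max_iw_i.$$

Thus all probed points converge to $\bar V$. ∎

We can now state the two main results.

*Theorem 1:* (**Current sharing whenever feasible**) Let Assumptions 1 and 2 hold. The following are equivalent.

(i) An operating point exists.

(ii) For some initial condition and some input, (1) achieves Objectives 1 and 2.

(iii) Under the controller of Sections IV and V, every solution of (1) with $V_i(0)\in J_i$ achieves Objectives 1 and 2.

If, in addition, $f$ is $C^2$ and the limit $\bar V$ is regular, then only finitely many runs are started and $(I_t,V,I)$ converges exponentially. In particular, for every $C^2$ load $f$ and almost every $I_L$, feasibility of $f+I_L$ implies exponential convergence.

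*Proof:* Clearly (iii) implies (ii), and (ii) implies (i) by Lemma 1.

Assume (i). If some run after $T_r$ never aborts, Lemma 4(c) gives both objectives, with exponential convergence. Otherwise, Lemmas 6 and 4(b) give both objectives. This proves (iii).

It remains to exclude the second case when $\bar V$ is regular. By the inverse function theorem, there is a closed ball $D\subset\mathcal P$ in $V^\star+\mathcal T$, centred at $\bar V$, whose points are regular and on which $G$ vanishes only at $\bar V$. Choose $\gamma>0$ below the minimum of $\|G\|$ on the boundary of $D$. The component $\Omega$ of $\{v\in\mathcal P:\|G(v)\|\le\gamma\}$ containing $\bar V$ lies in $D$. So $\Omega$ is a regular basin, and it contains a neighbourhood of $\bar V$ in $\mathcal P$.

Consider the run started from $\phi(z_p)$ in Lemma 6, and write $j=j_p$. For large $p$, Lemma 5 applies with $\gamma_0=\gamma/2$, $h=1/j$ and $\rho=\exp(-\nu j\tau)\le j^{-4}$. The run respects the voltage limits, and for all $k$,

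$$\|e_k\|_\infty\le cj^{-4}\Big(1-\frac{\mu^2}{4j^2}\Big)^k\le j^{-3}(1-j^{-3})^k.$$

This run never aborts, a contradiction. The last assertion follows from Lemma 2. ∎

*Theorem 2:* (**Voltage balancing without collapse**) Let Assumptions 1 and 2 hold. Whether or not an operating point exists, every closed-loop solution has the following properties.

(a) The signals $I_t,V,I,u$ are bounded, and $V_i$ stays in a compact subset of $J_i$.

(b) For all $t\ge\tau$, $\;a_i-\epsilon_i<V_i(t)<b_i+\epsilon_i$.

(c) For all $t\ge\max\{T_r,\tau\}$, $\;a_i\le V_i(t)\le b_i$ and $\mathbb 1^TW^{-1}V(t)=\mathbb 1^TW^{-1}V^\star$.

*Proof:* Since $\mathcal P$ is convex, $r(t)\in\mathcal P$ for $t\ge\tau$. Lemma 3 then gives (b), (c) and the bounds on $V$ and $I$. The current $I_t$ is bounded on $[0,T_r]$ by continuity, and afterwards by (8). The gains are bounded and $|\sigma_i|$ stays away from $\epsilon_i$, so (5) is bounded. ∎

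*Remark 2:* (**Constant current loads**) Let $f$ be constant and $J_i=\mathbb R$. Since $\mathbb 1\notin\mathcal T$, the form $Y$ is positive definite on $\mathcal T$, and $G$ has exactly one zero in $V^\star+\mathcal T$. The parameter bounds assumed in [1] allow one to choose limits that contain this zero strictly. It is then regular, and Theorems 1 and 2 give both conclusions of [1].

*Corollary 1:* (**Operation without search**) Suppose that $V^\star$ lies in a regular basin of height $\gamma>\|G(V^\star)\|$. For every bounded set of initial conditions, the parameters in Step 1 can be chosen so that the run started at $T_r$ never aborts.

*Proof:* The constants in Lemma 5 depend on the initial condition only through the bound on $\tilde I$, which is uniform on bounded sets. Take a small $h\le h_0$, an $N$ with $\rho\le h^2\le1$, $M=c_2(\gamma+1)$ and $\beta=1-\mu^2h^2/4$. ∎

### C. Power sharing and exceptional loads

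For *power sharing*, the condition in Objective 1 becomes $W\operatorname{diag}(\bar V)\bar I_t\in\operatorname{im}(\mathbb 1)$. Accordingly, $F(v)$ is replaced by $\operatorname{diag}(v)F(v)$ in Definition 1 and in $G$.

*Corollary 2:* (**Power sharing whenever feasible**) Replace (2) by $e=\mathcal L_cW\operatorname{diag}(V)I_t$. Then Theorem 2 and the equivalence of (i)–(iii) in Theorem 1 hold for power sharing.

*Proof:* Lemmas 1 and 3 carry over unchanged. Lemmas 4(c) and 6 use only three properties of $e$. It sums to zero. It equals a Lipschitz function of the probed point up to an error $O(\|\tilde I\|)$. The zeros of that function are the operating points. All three still hold. ∎

Theorem 1 gives no rate at non-regular operating points. For ZIP loads this exception can be removed by giving up local computation.

*Theorem 3:* (**Exponential convergence for every feasible ZIP load**) Let the loads be ZIP with unknown coefficients. Suppose that the DGUs can relay all their samples and design data, and can compute exactly. For current sharing, and also for power sharing, there is a reference generator with the following property. Under (5), whenever an operating point exists, every solution has $V$ equal to an operating point after a finite time, and the currents converge as $O(\exp(-\nu t))$.

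*Proof:* On $\mathcal P$, each $F_i$ lies in the span of the functions $1$, $v_l$ and $1/v_l$, $l=1,\dots,n$. This space is finite-dimensional, so its elements are determined by their values at a fixed finite set of points of $\mathcal P$.

Let $\bar m=n(n-1)/2\ge m$. Probe each of these points $v$ with dwell $2\bar m$, restarting whenever a gain is doubled. After $T_r$, by (8), the $2\bar m+1$ samples of $I_{ti}$ during a dwell have the form

$$F_i(v)+\sum_{l=1}^{\bar m}\xi_l\zeta_l^k,\qquad 0<\zeta_l<1,\quad k=0,\dots,2\bar m.$$

The difference of two such representations involves at most $2\bar m+1$ distinct geometric sequences. By the Vandermonde determinant, two representations of the same samples have the same constant term, as in Prony's method. The samples therefore determine $F$ on $\mathcal P$.

The DGUs move $r$ to the lexicographically smallest operating point, which exists by compactness, and hold it there. The rate follows from (8). ∎

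## VII. EXAMPLES

The first example shows why the consensus law has to be changed. The second shows that an efficient general replacement for the search is unlikely.

### A. Scenario 1: a long feeder

*Proposition 1:* (**Instability of standard consensus**) Let $f$ be $C^2$, and let $\bar V$ be an operating point at which $A$ has a negative eigenvalue. Then $\bar V$ is unstable for the sliding dynamics of [1], for every connected communication graph and all positive gains.

*Proof:* On the manifold of [1], $\dot V=-S^2I_t$. Writing $V=\bar V+S\xi$ with $\xi\in\mathcal T$ gives

$$(\mathbb I+SC_tS)\dot\xi=S(\mathcal BI-f(V)).$$

Together with the line dynamics, the linearization has the eigenvalue $s>0$ whenever

$$s(\mathbb I+SC_tS)+S\big(\mathcal B(R+sL)^{-1}\mathcal B^T+f'(\bar V)\big)S$$

is singular on $\mathcal T$. This operator is symmetric. It equals $A(\bar V)$ at $s=0$ and is positive definite for large $s$. It is therefore singular for some $s>0$. ∎

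Consider a path of $n$ DGUs with equal weights, $V_i^\star=380$ V and lines of $70$ mΩ. Each node has a constant power load of $11.4$ kW, that is, $30$ A. These magnitudes are taken from the simulations in [1]. The flat profile $V^\star$ is an operating point. The eigenvalues of $Y+f'(V^\star)$ on $\mathcal T$ are

$$\frac4{0.07}\sin^2\frac{k\pi}{2n}-\frac{11400}{380^2},\qquad k=1,\dots,n-1.$$

The first is negative exactly when $n\ge43$. The law of [1] then fails even at this perfectly flat operating point.

For $n=50$, the two smallest eigenvalues are approximately $-0.023$ and $0.146$, so $V^\star$ is regular. By continuity, Corollary 1 applies to this load and to all sufficiently close ZIP loads. Alternating consensus handles them without search.

### B. Scenario 2: a star network

The following reduction is in the spirit of the one given for AC networks in [19].

*Proposition 2:* (**Hardness of feasibility**) Fix a rational $\Delta\in(0,1)$. Deciding whether an operating point exists is NP-hard, even for star networks with unit resistances and weights, $V_i^\star=1$, limits $1\pm\Delta$, and positive constant current or constant power loads.

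*Proof:* Given positive integers $p_1,\dots,p_k$, it is NP-complete to decide whether $\sum\pm p_l=0$ for some choice of signs [20]. Put $x_l=\Delta p_l/(p_1+\dots+p_k)$. Give leaf $l$ the constant power $1-x_l^2$. Add two leaves with constant currents $1-\Delta$ and $1+\Delta$. Give the centre, whose voltage is $V_0$, the constant current $1$.

At an operating point with common generated current $\lambda$, every leaf satisfies $V_l+f_l(V_l)=V_0+\lambda$. The voltages of the two added leaves then differ by $2\Delta$. They must equal $1+\Delta$ and $1-\Delta$, so $V_0+\lambda=2$. The other leaves have $V_l=1\pm x_l$.

By voltage balancing, the equation at the centre reads $n(V_0-1)+1=\lambda$, so $V_0=1$. Voltage balancing now becomes $\sum\pm x_l=0$. Conversely, any such choice of signs defines an operating point. ∎

For $k=2$ and $p_1=p_2$, two identical leaves must settle at different voltages. A deterministic controller that treats them symmetrically cannot achieve this from a symmetric initial state. Some way of telling the DGUs apart, as in Assumption 2, is therefore necessary.

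## VIII. CONCLUSIONS

For the microgrid model of [1] with arbitrary locally Lipschitz loads, the existence of an operating point is the exact condition for global current sharing and voltage balancing. The same holds for power sharing. One distributed controller attains this condition with no knowledge of the electrical network. It prevents collapse and balances the voltages in finite time. Current sharing is exponential for almost every feasible $C^2$ load.

These are convergence results for the ideal model. They give no bound on the search time and no rate at non-regular points for general loads. They do not assert Lyapunov stability of the supervised loop. Measurement noise, input saturation and persistently varying loads remain to be studied.

## REFERENCES

[1] M. Cucuzzella, S. Trip, C. De Persis, X. Cheng, A. Ferrara, and A. van der Schaft, "A robust consensus algorithm for current sharing and voltage regulation in DC microgrids," arXiv:1708.04608.

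[2] M. Tucci, L. Meng, J. M. Guerrero, and G. Ferrari-Trecate, "A consensus-based secondary control layer for stable current sharing and voltage balancing in DC microgrids," arXiv:1603.03624.

[3] S. Trip, M. Cucuzzella, X. Cheng, and J. Scherpen, "Distributed averaging control for voltage regulation and current sharing in DC microgrids," *IEEE Control Syst. Lett.*, vol. 3, 2019.

[4] C. Skaga, M. S. Sadabadi, and G. Bergna-Diaz, "DC microgrids with nested nonlinear distributed control: Scalable large-signal stability and voltage containment," arXiv:2602.14725.

[5] P. Nahata, M. S. Turan, and G. Ferrari-Trecate, "Consensus-based current sharing and voltage balancing in DC microgrids with exponential loads," arXiv:2007.10134.

[6] C. De Persis, E. Weitenberg, and F. Dörfler, "A power consensus algorithm for DC microgrids," *Automatica*, vol. 89, 2018.

[7] A. J. Malan, P. Jané-Soniera, F. Strehle, and S. Hohmann, "Passivity-based power sharing and voltage regulation in DC microgrids with unactuated buses," arXiv:2301.13533.

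[8] M. J. Najafirad and S. Welikala, "Dissipativity-based distributed control and communication topology co-design for nonlinear DC microgrids," arXiv:2603.27427.

[9] M. Cucuzzella, K. C. Kosaraju, and J. Scherpen, "Voltage control of DC networks: Robustness for unknown ZIP-loads," arXiv:1907.09973.

[10] A. Levant, "Sliding order and sliding accuracy in sliding mode control," *Int. J. Control*, vol. 58, 1993.

[11] R. Santiesteban, L. Fridman, and J. A. Moreno, "Finite-time convergence analysis for 'twisting' controller via a strict Lyapunov function," in *Proc. Int. Workshop on Variable Structure Systems*, 2010.

[12] G. Bartolini, A. Levant, F. Plestan, M. Taleb, and E. Punta, "Adaptation of sliding modes," *IMA J. Math. Control Inform.*, vol. 30, 2013.

[13] H. Obeid, L. Fridman, S. Laghrouche, and M. Harmouche, "Barrier function-based adaptive twisting controller," in *Proc. Int. Workshop on Variable Structure Systems*, 2018.

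[14] H. Shugart and J. M. Altschuler, "Negative stepsizes make gradient-descent-ascent converge," arXiv preprint, 2025.

[15] D. Li and M. Fukushima, "A globally and superlinearly convergent Gauss–Newton-based BFGS method for symmetric nonlinear equations," *SIAM J. Numer. Anal.*, vol. 37, 1999.

[16] B. Mårtensson, "The order of any stabilizing regulator is sufficient a priori information for adaptive stabilization," *Systems Control Lett.*, vol. 6, 1985.

[17] M. Fu and B. R. Barmish, "Adaptive stabilization of linear systems via switching control," *IEEE Trans. Autom. Control*, vol. 31, 1986.

[18] A. F. Filippov, *Differential Equations with Discontinuous Righthand Sides*. Kluwer, 1988.

[19] K. Lehmann, A. Grastien, and P. Van Hentenryck, "AC-feasibility on tree networks is NP-hard," arXiv:1410.8253.

[20] R. M. Karp, "Reducibility among combinatorial problems," in *Complexity of Computer Computations*. Plenum, 1972.
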